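\documentclass[reqno,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\NN{{\mathbb N}}
\newcommand\dn{{\mathbf d}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\eps{\varepsilon}
\newcommand\op{o_{\mathrm p}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\Gf{G^f_{n,m}}
\newcommand\ccond{c_{\mathrm{cond}}}
\newcommand\ccol{c_{\mathrm{col}}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\Def{\operatorname{def}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\emptyset{\varnothing}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\begin{document}

\title{Preferential attachment without growth:\\ condensation and collapse of the giant component}
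\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the stationary law of preferential attachment edge rewiring on sparse simple graphs, in which an end of an edge moves to a vertex of degree~$k$ with probability proportional to~$f(k)$. We show that the giant component is unique for every~$f$, and find its size for every~$f$ of at most linear growth. For $f(k)\sim k^\gamma$ with $\gamma>1$, a giant component exists at all small edge densities, but disappears discontinuously at a critical density. Above this density almost all edges lie in a quasi-random graph on $\Theta(\sqrt n)$ vertices, whose density~$p$ solves $1-p=e^{-\gamma p}$. We also prove the 2005 predictions of Dorogovtsev, Mendes, Povolotsky and Samukhin for the size of the condensate and for the exponent of the degree cutoff in scale-free networks.
\end{abstract}

\section{Introduction}
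The Barab\'asi--Albert model~\cite{BA} combines two mechanisms, growth and preferential attachment, and it is natural to ask what the second one does without the first. One may fix the vertex set and keep adding edges. For linear attachment functions the giant component of that process was found by Pittel~\cite{Pittel} and by Janson and Warnke~\cite{JW}; see Chen~\cite{Chen} for the subcritical phase. One may also fix the number of edges, and let preferential attachment rewire them. Janson and Warnke~\cite[Section~5]{JW} observed that their results cover the stationary law of this second model, provided that attachment is linear and that loops and multiple edges are allowed. They singled out non-linear attachment as the next challenge for the edge-adding process, and noted that simple graphs and multigraphs can behave differently.

This paper treats the rewiring model for \emph{simple} graphs and \emph{general} attachment functions. Fix $f:\NN\to(0,\infty)$, where $\NN=\{0,1,\dots\}$, and consider the following Markov chain on the simple graphs with vertex set~$[n]$ and $m$~edges. A uniformly random end of a uniformly random edge is detached. It is then attached to a vertex~$v$ chosen with probability proportional to~$f(d_v)$, where $d_v$ is the degree of~$v$ after the detachment. The move is cancelled if it creates a loop or a double edge. The chain is irreducible and reversible, and its stationary law gives the graph~$G$ probability proportional to
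\begin{equation}\label{eq:W}
W(G):=\prod_{v\in[n]}w(d_v),\qquad\text{where}\quad w(k):=\prod_{0\le j<k}f(j).
\end{equation}
We write $\Gf$ for a random graph with this law. Multiplying~$f$ by a constant does not change it, and a constant~$f$ gives the Erd\H{o}s--R\'enyi graph~$G_{n,m}$.

The law~\eqref{eq:W} and its multigraph version are the basic equilibrium ensembles of network science. They were introduced around 2002 by Burda, Correia and Krzywicki~\cite{BCK}, Berg and L\"assig~\cite{BL}, and Dorogovtsev, Mendes and Samukhin~\cite{DMS}, in part to obtain scale-free networks without growth. For multigraphs the degrees form a balls-in-boxes model, which is well understood~\cite{BBJ,Janson}. In particular, for power-law weights there is a critical density above which the surplus degree `condenses' on a single vertex. For linear~$f$, the multigraph chain and its stationary law were studied by Hruz and Peter~\cite{HP} and by R\'ath and Szak\'acs~\cite{RS}.

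For simple graphs the reduction to balls in boxes fails once large degrees appear, and the picture has rested on heuristics and simulations; see the survey~\cite{DGM}. Dorogovtsev, Mendes, Povolotsky and Samukhin~\cite{DMPS} predicted that the condensate is shared by between $n^{1/2}$ and $n^{2/3}$ vertices. They also predicted that, at the critical density, a power law with exponent $\tau\in(2,3)$ is cut off at degree~$n^{1/(5-\tau)}$. This contradicted the earlier estimate~$n^{1/2}$ of Burda and Krzywicki~\cite{BK}, and the exponent has proved delicate to measure numerically~\cite{WBJ}. For superlinear attachment, simulations by Palla, Der\'enyi, Farkas and Vicsek~\cite{PDFV} point to abrupt changes of the whole structure of the graph. Among rigorous results the closest are those of Mukherjee~\cite{Mukherjee}, who studied degree-based exponential random graphs with a free number of edges, and gave conditions for their degeneracy and non-degeneracy.

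Our aim is to establish the phase diagram of~$\Gf$. We find the giant component in all of these regimes, prove both predictions of~\cite{DMPS}, and show that superlinear attachment has a first-order transition in which additional edges \emph{destroy} the giant component.

\subsection{Main results}
Throughout, $f$ is fixed, $n\to\infty$, and $M:=2m$ satisfies $M/n\to c\in(0,\infty)$. We write $L_j$ for the number of vertices in the $j$th largest component of~$\Gf$, and $N_+$ for the number of its non-isolated vertices. As is customary, whp means with probability tending to one.

Let $q_k:=w(k)/k!$, and let $r\in[0,\infty]$ be the radius of convergence of $Q(z):=\sum_kq_kz^k$. Thus $r>0$ whenever $f(k)=O(k)$. If $z>0$ and $Q(z)<\infty$, let $D_z$ have the law $\Pr(D_z=k)=q_kz^k/Q(z)$. The mean $\E D_z$ is continuous and strictly increasing in~$z$. For $r>0$ we put
\[
\ccond:=\lim_{z\nearrow r}\E D_z\in(0,\infty].
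\]
If $\ccond<\infty$, then $r$ and $Q(r)$ are finite and $\E D_r=\ccond$. We let $D:=D_z$, with $z$ chosen so that $\E D=\min\{c,\ccond\}$, and write $\pi_k:=\Pr(D=k)$.

The first theorem needs no regularity or monotonicity of~$f$.

\begin{theorem}[Giant component for general~$f$]\label{thm:giant}
For every $f$ and $c$ we have $L_2=\op(n)$.
\begin{enumerate}
\item If $r>0$, then for each~$k$ the proportion of vertices of degree~$k$ tends to~$\pi_k$ in probability, and
\[
L_1/n\pto1-\E\xi^D,
\]
where $\xi$ is the smallest solution in $[0,1]$ of\/ $\E[D\xi^{D-1}]=c\xi$. The limit is positive if and only if $c>\ccond$ or $\E D(D-2)>0$.
\item If $r=0$, then $L_1=N_++\op(n)$.
\end{enumerate}
\end{theorem}

Our main result concerns superlinear powers, for which $r=0$. Here the giant component is present when there are few edges and absent when there are many. We write $e(U)$ for the number of edges inside a vertex set~$U$.

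\begin{theorem}[Collapse of the giant component]\label{thm:collapse}
Let $f(k)\sim k^\gamma$ with $\gamma>1$, and let $m=\lfloor cn/2\rfloor$. There are a constant $\ccol\in(0,\infty)$ and a function $\rho:(0,\infty)\to[0,1]$, given by~\eqref{eq:rho}, such that
\[
L_1/n\pto\rho(c)
\]
at every continuity point $c$ of~$\rho$. The ratio $\rho(c)/c$ is non-increasing and tends to $1/2$ as $c\searrow0$, and
\[
\lim_{c\nearrow\ccol}\rho(c)>0,\qquad\text{while}\qquad\rho(c)=0\quad\text{for all }c>\ccol.
\]
Furthermore, the following holds for every $\eps>0$.
\begin{enumerate}
\item If $c<\ccol$, then there is a constant~$K$ such that whp all but $\eps n$ vertices of the giant component have a neighbour of degree at least~$n/K$. The rewiring chain has mixing time $e^{\Omega(n)}$.
\item If $c>\ccol$, let $p\in(0,1)$ be the solution of
\begin{equation}\label{eq:p}
1-p=e^{-\gamma p}.
\end{equation}
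Then whp there is a vertex set~$S$ with $\bigl||S|-\sqrt{M/p}\bigr|\le\eps\sqrt n$ and $e(S)\ge m-\eps n$, such that $\bigl|e(U)-p\binom{|U|}2\bigr|\le\eps n$ for all $U\subseteq S$.
\end{enumerate}
\end{theorem}

We return to $r>0$. When $c>\ccond$, the vertices of bounded degree leave about $(c-\ccond)n$ edge ends unaccounted for. The next theorem says where these go.

\begin{theorem}[The condensate]\label{thm:condensate}
Suppose that $r>0$ and $b:=c-\ccond>0$. Suppose also that $\phi(k):=-\log(k^2\pi_k)$ tends to infinity and is regularly varying with index $a\in[0,1)$. Let $\kappa=\kappa(n)$ be integers with
\begin{equation}\label{eq:kappa}
\frac{\kappa^3}{\phi(\kappa)}\sim\frac{2(1-a)c^2}{b}\,n.
\end{equation}
Then, for every $\eps\in(0,1)$, the degrees lying in $[(1-\eps)\kappa,(1+\eps)\kappa]$ sum to $bn+\op(n)$.
\end{theorem}

The condensate thus consists of about $bn/\kappa$ vertices of nearly equal degree. In the scale-free case $f(k)=k+1-\tau+o(1)$ with $\tau>2$, we have $\pi_k=k^{-\tau+o(1)}$ and
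\[
\kappa\sim\Bigl(\frac{2(\tau-2)c^2}{3b}\,n\log n\Bigr)^{1/3}.
\]
If $k-f(k)\sim Ck^a$ with $C>0$ and $0<a<1$, then $\kappa=\Theta(n^{1/(3-a)})$.

The last theorem describes the degrees throughout the window in which the condensate is born.

\begin{theorem}[Degree cutoff at the condensation point]\label{thm:cutoff}
Suppose that $r>0$, $c=\ccond$, and $\pi_k\sim Ak^{-\tau}$ with $A>0$ and $2<\tau<3$. Let $\kappa:=n^{1/(5-\tau)}$, and assume that $M=cn+(\nu+o(1))n\kappa^{2-\tau}$ for some $\nu\in\mathbb R$. Then, for every $x>0$,
\begin{equation}\label{eq:cutoff}
\frac{|\{v:d_v\ge x\kappa\}|}{n\kappa^{1-\tau}}\pto A\int_x^\infty y^{-\tau}e^{\alpha y-\beta y^2}\,dy,
\end{equation}
where $(\alpha,\beta)$ is the unique solution in $\mathbb R\times(0,\infty)$ of
\begin{equation}\label{eq:ab}
A\int_0^\infty y^{1-\tau}\bigl(e^{\alpha y-\beta y^2}-1\bigr)\,dy=\nu,\qquad
A\int_0^\infty y^{2-\tau}e^{\alpha y-\beta y^2}\,dy=2c^2\beta.
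\end{equation}
\end{theorem}

This confirms the exponent of~\cite{DMPS} and corrects the shape of the cutoff given there: at $\nu=0$ we have $\alpha>0$, whereas their formula has no linear term. See Appendix~\ref{app} for the comparison.

\subsection{Comments}
The collapse comes from a tie at leading order. If $f(k)\sim k^\gamma$, then a graph in which a few hubs meet all edges has weight $n^{\gamma m}e^{O(n)}$. So has a clique with $m$ edges, since each of its edges has two ends of degree about~$\sqrt n$. The factor $e^{O(n)}$ decides between them. Hubs profit from the freedom to choose their neighbours among $n$ vertices, and this is worth less and less per edge as $m/n$ grows. A competition between cliques and hubs is familiar from upper tails of subgraph counts and from exponential random graphs with growing degrees; see Cook and Dembo~\cite{CD}. In our setting the average degree is bounded, and the entropy of the low-degree vertices drives the transition.

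Like Janson and Warnke~\cite{JW}, we condition on the degrees and use the configuration model. In their setting, passing from multigraphs to simple graphs costs only a constant factor. Here the cost is unbounded and changes the typical graph: Theorems~\ref{thm:collapse}--\ref{thm:cutoff} all describe effects of forbidding loops and multiple edges.

Our results concern the stationary rewiring model, and do not answer the question of~\cite{JW} about the non-linear edge-adding process. Also, when $r=0$ we do not find the size of the giant component for every~$f$; see Section~\ref{sec:final}.

\subsection{Organization}
Section~\ref{sec:structure} states the auxiliary results and explains informally how they lead to the scales~$\kappa$. They are proved in Section~\ref{sec:aux}, and the main theorems are deduced in Section~\ref{sec:main}. Section~\ref{sec:final} contains an extension and some open problems, and Appendix~\ref{app} compares our formulas with earlier ones.

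\section{Proof structure}\label{sec:structure}
We use two sets of tools. When the relevant degrees are $o(\sqrt n)$, we compare $\Gf$ with a configuration model whose degrees are independent, and estimate the cost of simplicity. For superlinear~$f$ the degrees are larger, and we use entropy instead. For a set~$\cA$ of simple graphs we write $W(\cA):=\sum_{G\in\cA}W(G)$. We let $Z$ be the total weight of all simple graphs on~$[n]$ with $m$~edges. Implicit constants may depend on $f$ and~$c$.

\subsection{Independent degrees and the cost of simplicity}
Given a degree sequence $\dn=(d_v)$ with sum~$M$, the configuration model $G^*_\dn$ is obtained by giving $d_v$ half-edges to each vertex~$v$ and pairing all half-edges uniformly at random. Let $s(\dn)$ be the probability that $G^*_\dn$ is simple. Each simple graph with degrees~$\dn$ arises from $\prod_vd_v!$ of the $(M-1)!!$ pairings. Hence, for a set~$\cA$ of simple graphs with $m$~edges,
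\begin{equation}\label{eq:conf}
W(\cA)=(M-1)!!\sum_\dn\Pr(G^*_\dn\in\cA)\prod_vq_{d_v}.
\end{equation}
Here and below, sums over~$\dn$ range over the sequences in $\NN^n$ with sum~$M$. If $r>0$, it follows that
\begin{equation}\label{eq:Y}
\Pr(\Gf\in\cA)=\frac1Y\sum_\dn\Pr(G^*_\dn\in\cA)\prod_v\pi_{d_v},
\qquad\text{where}\quad Y:=\sum_\dn s(\dn)\prod_v\pi_{d_v}.
\end{equation}

Put $\lambda(\dn):=\frac1{2M}\sum_vd_v(d_v-1)$ and $\Delta:=\max_vd_v$. McKay~\cite{McKay} estimated $\log s(\dn)$ with an additive error $O(\Delta^4/M)$. This is too large for Theorem~\ref{thm:cutoff}, so we use his switching method to obtain a small relative error instead.

\begin{lemma}[Probability of simplicity]\label{lem:simple}
There is an absolute constant $\theta_0>0$ such that every degree sequence with even sum $M>0$ and $\Delta^2\le\theta_0M$ satisfies
\[
-\log s(\dn)=\bigl(1+O(\Delta^2/M)\bigr)\bigl(\lambda(\dn)+\lambda(\dn)^2\bigr).
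\]
\end{lemma}

In particular, $s(\dn)$ is bounded away from zero when the degrees are bounded and $M$ is large. The next bound allows arbitrarily large degrees, and it factorizes over the vertices. It is our rigorous substitute for the saddle point calculation in~\cite{DMPS}.

\begin{lemma}[Gaussian damping]\label{lem:damp}
Let $K=K(n)$ and $\lambda=\lambda(n)$ tend to infinity, with $K^2=o(n)$. Then, uniformly over all~$\dn$ with sum~$M$,
\[
s(\dn)\le\exp\Bigl((1+o(1))\lambda^2-\frac\lambda M\sum_vd_v\min\{d_v,K\}\Bigr).
\]
\end{lemma}

When there is no condensate, we read off the giant component from the following form of the Molloy--Reed theorem, due to Bollob\'as and Riordan.

\begin{theorem}[\cite{BR}]\label{thm:BR}
Let $D\in\NN$ be a random variable with finite mean and $\Pr(D\ge3)>0$. Consider degree sequences of length $n\to\infty$ whose degree proportions and mean converge to those of~$D$. Then the uniformly random simple graph with these degrees has $L_1/n\pto1-\E\xi^D$ and $L_2/n\pto0$, where $\xi$ is the smallest solution in $[0,1]$ of\/ $\E[D\xi^{D-1}]=\xi\,\E D$. Moreover, $\xi<1$ if and only if\/ $\E D(D-2)>0$.
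\end{theorem}

\subsection{Superlinear attachment: hubs and a dense core}\label{sec:super}
In this subsection $f(k)\sim k^\gamma$ with $\gamma>1$, and $m=\lfloor tn\rfloor$ with $t:=c/2$. By Stirling's formula, with $0\log0:=0$,
\begin{equation}\label{eq:delta}
\log w(k)=\gamma(k\log k-k)+\delta(k),\qquad\text{where }\delta(0)=0\text{ and }\delta(k)=o(k).
\end{equation}
Let $H(x):=-x\log x-(1-x)\log(1-x)$, and let $\Ent$ denote Shannon entropy. For $x\in(0,1]$ put $\chi(x):=\gamma\log x+H(x)/x$. Since $\chi'(x)=(\gamma x+\log(1-x))/x^2$, the unique maximum of~$\chi$ is at the solution~$p$ of~\eqref{eq:p}. We set
\[
F:=\chi(p)+\gamma\log2-2\gamma.
\]

Let $\cF$ be a non-empty family of graphs with a common degree sequence and $m'\ge1$ edges. Let $P_{uv}$ be the proportion of its members that contain the edge~$uv$. Then $\mu(u,v):=P_{uv}/(2m')$ is a probability distribution on ordered pairs, with marginals $d_u/(2m')$. We define the \emph{deficit} of~$\cF$ by
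\begin{equation}\label{eq:def}
\Def(\cF):=\sum_{u,v}\mu(u,v)\bigl(\chi(p)-\chi(P_{uv})\bigr)+\gamma\sum_{u,v}\mu(u,v)\log\frac{2m'P_{uv}}{d_ud_v},
\end{equation}
summing over the pairs with $P_{uv}>0$. Both sums are non-negative, the second being a mutual information. Below, $\omega(\eta)$ stands for a quantity that does not depend on~$n$ and tends to zero with~$\eta$. It may change from one occurrence to the next.

\begin{lemma}[Graphs on few vertices]\label{lem:core}
Let $\eta>0$, let $n$ be large, and let $m'\le m$. Consider the graphs on~$[n]$ with $m'$ edges and at most $\eta n$ non-isolated vertices. They have at most $e^{\omega(\eta)n}$ degree sequences, and every family~$\cF$ of them as above satisfies
\[
\log W(\cF)\le\gamma m'\log m'+\bigl(F-\Def(\cF)\bigr)m'+\omega(\eta)n.
\]
Consequently their total weight is at most $\exp(\gamma m'\log m'+Fm'+\omega(\eta)n)$.
\end{lemma}

To allow for hubs, call a random subset~$X$ of some finite set~$[J]$ a \emph{profile} if $\E|X|\le t$. It describes the set of hubs adjacent to a random vertex. With $x_i:=\Pr(i\in X)$ and $y:=t-\E|X|$, define
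\begin{equation}\label{eq:Phi}
\Phi_t(X):=\Ent(X)+\E\log w(|X|)+\gamma\sum_i(x_i\log x_i-x_i)+\gamma y\log y+Fy.
\end{equation}
The first three terms account for hubs of degrees~$x_in$ and their neighbours, and the last two for a core with $yn$ edges. The next theorem shows that no other structure does better.

\begin{theorem}[Variational formula]\label{thm:var}
Fix $\eps>0$.
\begin{enumerate}
\item For every profile~$X$, the graphs with $|N_+/n-\Pr(X\ne\emptyset)|\le\eps$ have total weight at least $n^{\gamma m}e^{n\Phi_t(X)-o(n)}$.
\item Let $I\subseteq[0,1]$ and $\Phi_0\in\mathbb R$. Suppose that $\Phi_t(X)\le\Phi_0$ whenever $\Pr(X\ne\emptyset)$ is within distance~$\eps$ of~$I$. Then the graphs with $N_+/n\in I$ have total weight at most $n^{\gamma m}e^{n\Phi_0+o(n)}$.
\item There is a constant~$K$ such that whp all but $\eps n$ non-isolated vertices of~$\Gf$ have a neighbour of degree at least~$n/K$.
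\end{enumerate}
In particular, $\log Z=\gamma m\log n+n\sup_X\Phi_t(X)+o(n)$.
\end{theorem}

The idea of the proof is that nearly every edge~$uv$ must have $d_ud_v$ of order at least~$n$. After a few edges are deleted, the graph therefore splits into a bipartite graph between hubs and vertices of bounded degree, and a graph covered by Lemma~\ref{lem:core}.

\subsection{Heuristics for the two scales~$\kappa$}
Suppose that a surplus degree~$bn$ is shared by vertices of degree about~$k$. There are $bn/k$ of them, and each has about $k$ choices for its position and $k$ choices for its exact degree. In~\eqref{eq:Y} each therefore costs a factor $k^2\pi_k=e^{-\phi(k)}$. Since $\lambda(\dn)\approx bk/(2c)$, Lemma~\ref{lem:simple} suggests a total cost of
\[
\exp\Bigl(-\frac{bn}k\phi(k)-\frac{b^2k^2}{4c^2}\Bigr),
\]
and optimizing over~$k$ gives~\eqref{eq:kappa}. At the condensation point, a cutoff at~$\kappa$ makes $\lambda(\dn)$ of order~$\kappa^{3-\tau}$. The damping in Lemma~\ref{lem:damp} sets in when $\lambda\kappa^2$ is of order~$n$, which leads to $\kappa^{5-\tau}\approx n$.

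\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Proofs of Lemmas~\ref{lem:simple} and~\ref{lem:damp}: the cost of simplicity}
\begin{proof}[Proof of Lemma~\ref{lem:simple}]
Write $\theta:=\Delta^2/M$. Call a set of pairs of half-edges \emph{bad} if it is a single pair forming a loop, or two disjoint pairs joining the same two distinct vertices. List the bad sets as $B_1,B_2,\dots$, with the loops first. Let $\cC_i$ be the set of pairings that contain none of $B_1,\dots,B_{i-1}$. We identify a set of pairs with the event that the pairing contains it. We shall show that, if $\cC_i\ne\emptyset$, then
\begin{equation}\label{eq:cond}
\Pr(B_i\mid\cC_i)=(1+O(\theta))M^{-|B_i|}.
\end{equation}
For small~$\theta_0$ this also gives $\cC_{i+1}\ne\emptyset$.

We first prove, for every set~$B$ of at most three disjoint pairs, that
\begin{equation}\label{eq:up}
\Pr(B\mid\cC_i)\le(1+O(\theta))M^{-|B|}.
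\end{equation}
Take $ab\in B$ and a pairing in~$\cC_i$ that contains~$B$. Choose an ordered pair $(x,y)$ of matched half-edges, with $xy\notin B$, whose vertices are at distance at least two from those of $a$ and~$b$. There are $M-O(\Delta^2)$ choices. Replace $ab,xy$ by $ax,by$. This creates no loop. If $\cC_i$ forbids any double edge, then the original pairing had no loops, and no double edge is created either. So the new pairing lies in~$\cC_i$ and contains $B\setminus\{ab\}$. It also determines $(x,y)$ and the original pairing. Thus $(M-O(\Delta^2))\Pr(B\mid\cC_i)\le\Pr(B\setminus\{ab\}\mid\cC_i)$, and~\eqref{eq:up} follows by iteration.

For the lower bound, suppose first that $B_i=\{ab\}$ is a loop. In a pairing from~$\cC_i$, let $x,y$ be the partners of $a,b$. By~\eqref{eq:up} and $\sum_vd_v^2\le\Delta M$, with conditional probability $1-O(\theta)$ the half-edges $x,y$ belong to different vertices. In that case, replacing $ax,by$ by $ab,xy$ gives a pairing in~$\cC_i$ that contains~$B_i$. Each such pairing arises at most $M$ times, which proves~\eqref{eq:cond}.

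Now let $B_i=\{ab,a'b'\}$, with $a,a'$ at a vertex~$u$ and $b,b'$ at a vertex~$v$. Pairings in~$\cC_i$ have no loops. Let $x,y,x',y'$ be the partners of $a,b,a',b'$. We require that $u$ and~$v$ are not adjacent, that the four partners belong to four different vertices, and that neither the vertices of $x,y$ nor those of $x',y'$ are adjacent. By~\eqref{eq:up}, these requirements fail with conditional probability
\[
O\Bigl(\frac{\Delta^2}M+\frac{\sum_zd_z^2}{M^2}+\frac{(\sum_zd_z^2)^2}{M^3}\Bigr)=O(\theta).
\]
When they hold, replace the four pairs by $ab,a'b',xy,x'y'$. The only bad set created is~$B_i$, so the result lies in~$\cC_i$. Each result arises at most $M^2$ times, which completes the proof of~\eqref{eq:cond}.

The number of possible loops is $\sum_v\binom{d_v}2=M\lambda(\dn)$. The number of bad sets of size two is
\[
2\sum_{u<v}\binom{d_u}2\binom{d_v}2=M^2\lambda(\dn)^2-\sum_v\binom{d_v}2^2=M^2\bigl(\lambda(\dn)^2-O(\theta\lambda(\dn))\bigr).
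\]
Since $s(\dn)=\prod_i(1-\Pr(B_i\mid\cC_i))$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:damp}]
Split every vertex of degree greater than~$3K$ into vertices whose degrees lie between $K$ and~$3K$, and call the new sequence~$\dn'$. A pairing that is simple for~$\dn$ is also simple for~$\dn'$, so $s(\dn)\le s(\dn')$. Moreover,
\[
\lambda(\dn')+\frac12=\frac1{2M}\sum_v(d'_v)^2\ge x:=\frac1{2M}\sum_vd_v\min\{d_v,K\}.
\]
By Lemma~\ref{lem:simple}, $\log s(\dn')\le1-(1-\eps_n)x^2$ for some $\eps_n=O(K^2/M)$. It remains to use $(1-\eps_n)x^2\ge2\lambda x-\lambda^2/(1-\eps_n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}: graphs on few vertices}
The number of degree sequences is at most $\binom n{\lfloor\eta n\rfloor}\binom{M+\lfloor\eta n\rfloor}{\lfloor\eta n\rfloor}\le e^{\omega(\eta)n}$. For every $\eps>0$ there is $C_\eps$ with $|\delta(k)|\le\eps k+C_\eps$. Since $\delta(0)=0$, it follows that $\sum_v|\delta(d_v)|\le\omega(\eta)n$.

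Subadditivity of entropy, applied to a uniformly random member of~$\cF$, gives
\[
\log|\cF|\le\sum_{u<v}H(P_{uv})=m'\sum_{u,v}\mu(u,v)\bigl(\chi(P_{uv})-\gamma\log P_{uv}\bigr).
\]
Also $\sum_vd_v\log d_v=m'\sum_{u,v}\mu(u,v)\log(d_ud_v)$. Therefore
\[
\log|\cF|+\gamma\sum_v(d_v\log d_v-d_v)\le m'\bigl(\chi(p)+\gamma\log(2m')-2\gamma-\Def(\cF)\bigr),
\]
and the lemma follows from~\eqref{eq:delta}. \qed

\subsection{Proof of Theorem~\ref{thm:var}: the variational formula}
We begin by excluding edges with two light ends. Call an edge~$uv$ \emph{$\zeta$-weak} if $d_ud_v\le\zeta n$.

\begin{lemma}\label{lem:weak}
For all $\eta,C>0$ there is $\zeta>0$ such that, for large~$n$, the graphs with at least $\eta n$ $\zeta$-weak edges have total weight at most $n^{\gamma m}e^{-Cn}$.
\end{lemma}

\begin{proof}
In a simple graph with edge set~$E$ of size~$m$, the Cauchy--Schwarz inequality gives
\[
\sum_{uv\in E}\sqrt{d_ud_v}\le\Bigl(m\sum_{u<v}d_ud_v\Bigr)^{1/2}\le m\sqrt M.
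\]
Suppose that at least $\eta n$ edges are $\zeta$-weak, where $\zeta n\le M$. Using $x\le e^{2\sqrt x}$ for the other edges, we get
\[
\prod_vd_v^{d_v}=M^m\prod_{uv\in E}\frac{d_ud_v}M\le M^m(\zeta n/M)^{\eta n}e^{2m}.
\]
We have $q_k\le e^{O(k)}k^{(\gamma-1)k}$, and there are at most $2^{n+M}$ degree sequences. By~\eqref{eq:conf}, the weight in question is thus at most $n^{\gamma m}e^{O(n)}(\zeta n/M)^{(\gamma-1)\eta n}$, where the implicit constant does not depend on~$\zeta$. Now take $\zeta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
(i) Let $X\subseteq[J]$ be a profile. Set aside $J$ hubs and $h:=\lceil\sqrt{2yn/p}+n^{1/3}\rceil$ core vertices. For every non-empty $T\subseteq[J]$, join $\lfloor(n-J-h)\Pr(X=T)\rfloor$ of the other vertices to exactly the hubs in~$T$. This can be done in $e^{n\Ent(X)+o(n)}$ ways. By~\eqref{eq:delta}, the vertices outside the core contribute
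\[
n\,\E\log w(|X|)+\gamma n\sum_ix_i\bigl(\log(x_in)-1\bigr)+o(n)
\]
to $\log W$. Place the remaining $m'=yn+O(h)$ edges arbitrarily inside the core. If $y=0$, this only contributes a factor~$e^{o(n)}$. If $y>0$, there are $\exp(ynH(p)/p+o(n))$ choices. By~\eqref{eq:delta} and the convexity of $k\log k$, each choice contributes at least
\[
2\gamma m'\bigl(\log(2m'/h)-1\bigr)-o(n)=\gamma yn\bigl(\log(2pyn)-2\bigr)-o(n)
\]
to $\log W$. Adding these terms proves~(i).

(ii) Fix a small $\eta>0$ and a large~$C$, and take~$\zeta$ from Lemma~\ref{lem:weak}. If $C$ is large enough, then the graphs discarded by that lemma have weight at most $n^{\gamma m}e^{n\Phi_0}$, and by~(i) they also have probability~$o(1)$. Let $G$ be any other graph.

Define constants $K_0:=1/\eta$ and $K_{j+1}:=K_j\max\{2,1/\zeta,c^2/\eta\}$. For $0\le j\le c/\eta$ and large~$n$, the degree ranges $(K_j,K_{j+1}]\cup[n/K_{j+1},n/K_j)$ are disjoint. So for one of them, the degrees of~$G$ in that range sum to at most~$\eta n$. Fix such a~$j$ and write $K=K_j$ and $K'=K_{j+1}$. Call a vertex~$v$ \emph{low} if $d_v\le K$, \emph{middle} if $K'<d_v<n/K'$, and a \emph{hub} if $d_v\ge n/K$. There are at most $cK$ hubs and at most $cn/K'$ middle vertices, and at most $c\eta n$ vertices are not low.

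Let $G_1$ consist of the low--hub edges, $G_2$ of the middle--middle edges, and $G_3$ of all other edges. Let $m_i$ be the number of edges of~$G_i$. The low--low and low--middle edges are $\zeta$-weak, so there are fewer than $\eta n$ of them. There are at most $c^2nK/K'\le\eta n$ hub--middle edges and $O(K^2)$ hub--hub edges. At most $\eta n$ edges meet a vertex of none of the three types. Hence $m_3\le4\eta n$ for large~$n$.

Let $X$ be the set of hubs adjacent in~$G_1$ to a uniformly random vertex of~$[n]$. This is a profile, with $\E|X|=m_1/n$, and
\begin{equation}\label{eq:near}
y=m_2/n+O(\eta),\qquad 0\le N_+/n-\Pr(X\ne\emptyset)\le(c+8)\eta.
\end{equation}
There are only polynomially many possibilities for~$j$, the set of hubs, the law of~$X$, and~$m_2$. We fix these and sum over $G_1$, $G_2$ and~$G_3$.

Since $f(k)=\Theta((k+1)^\gamma)$, we have $w(k+l)\le e^{O(l)}\binom{k+l}l^\gamma w(k)w(l)$ for all $k,l\in\NN$. No vertex meets both $G_1$ and~$G_2$, so Vandermonde's identity yields
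\[
W(G)\le e^{O(m_3)}\binom M{2m_3}^\gamma W(G_1)W(G_2)W(G_3)\le e^{\omega(\eta)n}W(G_1)W(G_2)W(G_3).
\]
There are at most $e^{n\Ent(X)}$ choices for~$G_1$, and by~\eqref{eq:delta} each of them has
\[
\log W(G_1)=n\,\E\log w(|X|)+\gamma m_1\log n+\gamma n\sum_i(x_i\log x_i-x_i)+o(n).
\]
Both $G_2$ and $G_3$ have $O(\eta n)$ non-isolated vertices. By Lemma~\ref{lem:core} and~\eqref{eq:near}, the sums of their weights are at most
\[
n^{\gamma m_2}e^{n(\gamma y\log y+Fy+\omega(\eta))}\qquad\text{and}\qquad n^{\gamma m_3}e^{\omega(\eta)n},
\]
respectively. The total is therefore at most $n^{\gamma m}\exp(n\Phi_t(X)+\omega(\eta)n+o(n))$. If $N_+/n\in I$ and $\eta$ is small, then $\Phi_t(X)\le\Phi_0$ by~\eqref{eq:near}. Letting $\eta\to0$ proves~(ii).

(iii) This is the second part of~\eqref{eq:near}, with $\eta$ small and $K$ the largest of the constants~$K_j$.
\end{proof}

\section{Giant component and condensate: proofs of the main theorems}\label{sec:main}

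\subsection{Proof of Theorem~\ref{thm:giant}: general attachment functions}
\begin{proof}[Proof of Theorem~\ref{thm:giant} for $r>0$]
We first show that
\begin{equation}\label{eq:Ylow}
Y\ge e^{-o(n)}.
\end{equation}
For integers $K\ge1$ and $k>c$, let $\pi'$ be the mixture of the law of~$D$ given $D\le K$, with weight $1-\theta$, and a point mass at~$k$, with weight~$\theta$. Here $\theta\in(0,c/k]$ is chosen so that $\pi'$ has mean~$c$. By convexity, the relative entropy~$R$ of~$\pi'$ with respect to~$\pi$ satisfies
\[
R\le-\log\Pr(D\le K)+\theta\log(1/\pi_k).
\]
This can be made arbitrarily small. Indeed, if $\E D=c$, then $\theta\to0$ as $K\to\infty$ with $k$ fixed. If $\E D<c$, then $D=D_r$ and so $\limsup_k\pi_k^{1/k}=1$. We can then choose~$k$ with $k^{-1}\log(1/\pi_k)$ small, and take $K$ large.

By adjusting the numbers of zeros and ones, we find a sequence with sum~$M$, entries in the support of~$\pi'$, and proportions $\pi'+o(1)$. Summed over its rearrangements, $\prod_v\pi_{d_v}$ gives $e^{-Rn-o(n)}$. Since $s(\dn)=\Omega(1)$ for these sequences by Lemma~\ref{lem:simple}, we obtain~\eqref{eq:Ylow}.

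By~\eqref{eq:Y}, \eqref{eq:Ylow} and Hoeffding's inequality, the degree proportions converge in probability to~$\pi$. Given its degrees, $\Gf$ is uniform. So if $c\le\ccond$, the result follows from Theorem~\ref{thm:BR}.

Now let $c>\ccond$. Then $\xi<1$, because $\E D<c$. Let $n_k$ be the number of vertices of degree~$k$. If $K_n\to\infty$ slowly enough, then whp
\begin{equation}\label{eq:typ}
\sum_{k\le K_n}(k+1)\,|n_k/n-\pi_k|\le1/K_n.
\end{equation}
By~\eqref{eq:Y} and~\eqref{eq:Ylow}, it suffices to prove the estimates for $L_1$ and~$L_2$ in~$G^*_\dn$ with exponentially small error probability, uniformly over the sequences satisfying~\eqref{eq:typ}. Call a vertex \emph{large} if its degree exceeds~$K_n$. There are $o(n)$ large vertices, and their degrees sum to $(c-\E D)n+o(n)$.

Fix $j\ge2$. Let $N'_j$ count the vertices whose component has at most $j$ vertices, all of degree at most~$j$. Let $N''_j$ count the vertices joined to a large vertex by a path of length between $1$ and~$j$ whose other vertices all have degree at most~$j$. Any bounded number of steps in the exploration from a random vertex, stopped at large vertices, converges in law to the following branching process. The root has $D$ children. Every other individual is large with probability $1-\E D/c$, and has $k-1$ children with probability $k\pi_k/c$. An infinite tree almost surely contains a large individual, and the probability that there is none is~$\E\xi^D$. Hence, letting $n\to\infty$ and then $j\to\infty$,
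\[
\E N'_j/n\to\E\xi^D\qquad\text{and}\qquad\E N''_j/n\to1-\E\xi^D.
\]
Switching two pairs of the pairing changes either count by at most a constant depending on~$j$. By the Azuma--Hoeffding inequality for random pairings (see~\cite[Section~2]{BR}), deviations of order~$n$ from these means have exponentially small probability.

Fix a small $\eta>0$. Two disjoint sets of at least $\eta n$ half-edges each are joined by no pair with probability at most $(1-\eta n/M)^{\eta n/2}$, as one sees by pairing the half-edges of the first set in turn. The large vertices have only $2^{o(n)}$ partitions into two classes. So, except with exponentially small probability, some edge crosses each such partition in which both classes have total degree at least~$\eta n$. It follows that one component contains all large vertices apart from a set of total degree less than~$\eta n$. This exceptional set accounts for at most $j^j\eta n$ of the vertices counted by~$N''_j$. Thus
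\[
L_1\ge N''_j-j^j\eta n,\qquad\text{while}\qquad L_1+L_2\le n-N'_j+2j.
\]
Taking $j$ large and then $\eta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant} for $r=0$]
Below, $C_K\ge1$ denotes constants that depend only on $K$, $f$ and~$c$.

\smallskip\noindent\emph{Step 1: for all $K\ge1$ and $\eps>0$, whp fewer than $\eps n$ edges join two vertices of degree at most~$K$.}
Suppose that $G$ has $m'\ge\eps n$ such edges. Let $U$ be the set of their endpoints, so that $|U|\ge2m'/K$. Let $G^-$ be obtained by deleting these edges, which are exactly the edges inside~$U$. Since $\binom{n^2}{m'}\le n^{m'}e^n$, the graphs~$G$ with a given pair $(G^-,U)$ have total weight at most $W(G^-)n^{m'}C_K^n$.

Let $k\ge4K$. We put $m'$ edges back inside~$U$ in a different way. Go through~$U$ in order, and prescribe additional degrees that raise each degree to exactly~$k$, until $2m'$ edge ends have been used. The last vertex may be raised less. The number~$h$ of vertices that reach degree~$k$ is at least $2m'/k-1$. By Lemma~\ref{lem:simple} and $(2m'-1)!!\ge n^{m'}e^{-n}$, at least $n^{m'}e^{-2n}(k!)^{-h}$ simple graphs on~$U$ have the prescribed degrees, once $n$ is large. Adding them to~$G^-$ gives graphs of total weight at least $W(G^-)n^{m'}q_k^hC_K^{-n}$.

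A new graph and the set~$U$ together determine~$G^-$. If $q_k\ge1$, the probability in question is therefore at most $2^nC_K^{2n}q_k^{1-2\eps n/k}$. Since $\limsup_kq_k^{1/k}=\infty$, this tends to zero for a suitable~$k$.

\smallskip\noindent\emph{Step 2: whp $N_+-L_1<3\eps n$.}
Otherwise the non-trivial components can be divided into two groups, each with at least $\eps n$ vertices. Put $K:=\lceil3c/\eps\rceil$. Let $K'>K$ be a large integer, and let $T$ be the set of vertices of degree greater than~$K'$. By Step~1, applied with~$K'$, we may assume that each group contains at least $\eps n/3$ vertices whose degree lies in $[1,K]$ and whose neighbours all lie in~$T$.

Let $j:=\lfloor\eta n\rfloor$ with $\eta\le\eps/12$. Choose a set of $j$ disjoint pairs $(u,u')$ of such vertices, with $u$ in the first group and $u'$ in the second. There are at least $(\eps n/4)^{2j}/j!$ choices. For each pair, replace the edge~$au$ by~$au'$, where $a$ is the first neighbour of~$u$. The graph stays simple, the set~$T$ is unchanged, and the weight drops by a factor of at most~$C_K^j$.

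To undo the operation, first specify how $T$ was divided between the groups. The vertices~$u'$ are then exactly those with neighbours in both parts, and each has a unique neighbour in the first part. It remains to specify their partners~$u$. Hence the probability in question is at most
\[
o(1)+\frac{2^{M/K'}n^jC_K^j\,j!}{(\eps n/4)^{2j}}\le o(1)+2^{M/K'}\bigl(16C_K\eta/\eps^2\bigr)^j.
\]
This tends to zero if we take $\eta$ small and then $K'$ large. Finally, $L_2\le N_+-L_1+1=\op(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:collapse}: the collapse}
We keep the notation of Section~\ref{sec:super}, and first reduce the variational problem to one dimension. Let $X$ be a profile with $\Pr(X\ne\emptyset)=\sigma t>0$, and let $X'$ have the law of~$X$ given $X\ne\emptyset$. Put $x'_i:=\Pr(i\in X')$, $\ell:=\E|X'|$ and $\theta:=\sigma\ell\in[\sigma,1]$. Substituting into~\eqref{eq:Phi} gives
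\[
\Phi_t(X)/t=\gamma\log t+H(\sigma t)/t+\Gamma(\sigma,X'),
\]
where
\begin{align*}
\Gamma(\sigma,X')&:=\sigma\Lambda(X')+\gamma\theta\log\sigma+\gamma(1-\theta)\log(1-\theta)+(1-\theta)F,\\
\Lambda(X')&:=\Ent(X')+\E\log w(|X'|)+\gamma\sum_i(x'_i\log x'_i-x'_i).
\end{align*}
These two expressions do not involve~$t$. For $\sigma\in(0,1]$, let $\Gamma(\sigma)$ be the supremum of $\Gamma(\sigma,X')$ over all non-empty random subsets~$X'$ of finite sets with $\sigma\E|X'|\le1$. Put $\Gamma(0):=F$, and
\[
\psi_t(\sigma):=H(\sigma t)/t+\Gamma(\sigma)\qquad\text{for }0\le\sigma\le\min\{1,1/t\}.
\]
Then
\begin{equation}\label{eq:onedim}
\sup\{\Phi_t(X):\Pr(X\ne\emptyset)=\sigma t\}=t\bigl(\gamma\log t+\psi_t(\sigma)\bigr).
\end{equation}
Let $\Sigma(t)$ be the set of limit points of maximizing sequences for~$\psi_t$. It is non-empty and compact, and we define
\begin{equation}\label{eq:rho}
\rho(c):=\frac c2\,\max\Sigma(c/2).
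\end{equation}

The next lemma says that a small giant component is always worse than none. This is the reason for the discontinuity.

\begin{lemma}\label{lem:gap}
The function $\Gamma$ is bounded above. For every $t_0>0$ there is $\sigma_0=\sigma_0(t_0)>0$ such that $\psi_t(\sigma)\le\psi_t(0)-\sigma$ whenever $t\ge t_0$ and $\sigma\le\min\{\sigma_0,1/t\}$.
\end{lemma}

\begin{proof}
We repeat the argument of Lemma~\ref{lem:core} for the bipartite graph described by~$X'$. Let $P_{ki}:=\Pr(i\in X'\mid|X'|=k)$. Then $\mu(k,i):=\Pr(|X'|=k)P_{ki}/\ell$ is a probability distribution with marginals $k\Pr(|X'|=k)/\ell$ and~$x'_i/\ell$. Its mutual information is non-negative, which says that $\sum\mu(k,i)\log P_{ki}\ge\sum\mu(k,i)\log(kx'_i/\ell)$. Using subadditivity of entropy and $H(x)\le x(\chi(p)-\gamma\log x)$, we obtain
\begin{align*}
\Ent(X')-\Ent(|X'|)&\le\sum_{k,i}\Pr(|X'|=k)H(P_{ki})\\
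&\le\ell\chi(p)-\gamma\,\E\bigl[|X'|\log|X'|\bigr]-\gamma\sum_ix'_i\log x'_i+\gamma\ell\log\ell.
\end{align*}
Let $g:=\frac\gamma2\log2$. Gibbs' inequality gives $\Ent(|X'|)+\E\delta(|X'|)\le g\ell+C$, where $C:=\log\sum_{k\ge0}e^{\delta(k)-gk}\in(0,\infty)$. By~\eqref{eq:delta} it follows that $\Lambda(X')\le C+\ell(F-g)+\gamma\ell\log\ell$. Hence
\[
\Gamma(\sigma,X')\le F+C\sigma-g\theta-\gamma H(\theta)\le F+C\sigma-\min\{\gamma H(\sigma),g\},
\]
where the last step uses concavity in $\theta\in[\sigma,1]$. In particular, $\Gamma\le F+C$.

We have $H(\sigma t)/t\le\sigma\log(e/(\sigma t))$ and $H(\sigma)\ge\sigma\log(1/\sigma)$. For small $\sigma>0$ this gives
\[
\psi_t(\sigma)-\psi_t(0)\le\sigma\bigl(C+1-\log t_0-(\gamma-1)\log(1/\sigma)\bigr),
\]
and the lemma follows because $\gamma>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
\emph{The function~$\rho$.}
We claim that
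\begin{equation}\label{eq:mono}
\max\Sigma(t')\le\min\Sigma(t)\qquad\text{whenever }t<t'.
\end{equation}
Suppose instead that $\sigma\in\Sigma(t)$ and $\sigma'\in\Sigma(t')$ satisfy $\sigma<\sigma'$. Take maximizing sequences $\sigma_j\to\sigma$ and $\sigma'_j\to\sigma'$. For large~$j$ both terms lie in the domains of both $\psi_t$ and~$\psi_{t'}$. Add the inequalities $\psi_t(\sigma_j)\ge\psi_t(\sigma'_j)-o(1)$ and $\psi_{t'}(\sigma'_j)\ge\psi_{t'}(\sigma_j)-o(1)$. The values of~$\Gamma$ cancel, and in the limit
\[
\frac{H(\sigma't')-H(\sigma t')}{t'}\ge\frac{H(\sigma't)-H(\sigma t)}t.
\]
This is impossible, since $\partial_\sigma H(\sigma t)/t=\log(1/(\sigma t)-1)$ is strictly decreasing in~$t$. So~\eqref{eq:mono} holds. It shows that $\rho(c)/c$ is non-increasing, and that $\Sigma(c/2)$ is a single point whenever $\rho$ is continuous at~$c$.

As $t\to0$ we have $H(\sigma t)/t=\sigma\log(1/t)+O(1)$, uniformly in~$\sigma$. Since $\Gamma$ is bounded above and $\Gamma(1)$ is finite, $\min\Sigma(t)\to1$. Thus $\rho(c)/c\to1/2$. On the other hand, Lemma~\ref{lem:gap} gives $\Sigma(t)=\{0\}$ for $t>\max\{1,1/\sigma_0(1)\}$. Therefore
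\[
t_*:=\inf\{t:\Sigma(t)=\{0\}\}\in(0,\infty),
\]
and we set $\ccol:=2t_*$. By~\eqref{eq:mono}, $\Sigma(t)=\{0\}$ for $t>t_*$ and $0\notin\Sigma(t)$ for $t<t_*$. By Lemma~\ref{lem:gap}, it follows that $\min\Sigma(t)\ge\sigma_0(t_*/2)$ for $t_*/2\le t<t_*$. This proves all the assertions about~$\rho$.

\smallskip\noindent\emph{The giant component.}
Outside any neighbourhood of~$\Sigma(t)$, the supremum of~$\psi_t$ is strictly smaller than its overall supremum. By Theorem~\ref{thm:var}(i)--(ii) and~\eqref{eq:onedim}, the distance from $N_+/m$ to~$\Sigma(t)$ thus tends to zero in probability. By Theorem~\ref{thm:giant}(ii) the same holds for $L_1/m$. This gives the convergence of $L_1/n$.

\smallskip\noindent\emph{Part~(i).}
The first statement follows from Theorem~\ref{thm:var}(iii). For the second, let $\sigma_1:=\sigma_0(t)/2$, and let $\cA$ be the set of graphs with $N_+\le\sigma_1m$. Since $\min\Sigma(t)\ge2\sigma_1$, we have $\Pr(\Gf\in\cA)\to0$. By Theorem~\ref{thm:var}(i), $W(\cA)\ge n^{\gamma m}e^{n\Phi_t(\emptyset)-o(n)}$.

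A step of the chain changes~$N_+$ by at most one, so the chain can leave~$\cA$ only from a graph with $N_+=\lfloor\sigma_1m\rfloor$. By Theorem~\ref{thm:var}(ii), \eqref{eq:onedim} and Lemma~\ref{lem:gap}, these graphs have total weight at most $e^{-\Omega(n)}W(\cA)$. So the bottleneck ratio of the chain is $e^{-\Omega(n)}$. The mixing time is at least a quarter of its reciprocal~\cite[Section~7.2]{LP}.

\smallskip\noindent\emph{Part~(ii).}
For a degree sequence with sum~$M$, let $S:=\{v:|d_v-\sqrt{pM}|\le\eps_1\sqrt{pM}\}$, where $\eps_1\le1/2$ is a sufficiently small multiple of~$\eps$. Always $|S|=O(\sqrt n)$.

Consider families $\cF=\cF_n$ of graphs with $m$~edges and a common degree sequence, and suppose that $\Def(\cF)\to0$. By the first sum in~\eqref{eq:def}, $P_{uv}\to p$ in $\mu$-probability. By the second sum and Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\sum_{u,v}|P_{uv}-d_ud_v/M|=o(n).
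\end{equation}
Let $u,v$ be independent vertices, each chosen with probability proportional to its degree. The last two facts show that $d_ud_v/M\to p$ in probability. As $d_u$ and $d_v$ are independent and identically distributed, this forces $d_u/\sqrt{pM}\to1$ in probability. Thus the degrees outside~$S$ sum to~$o(n)$, and $S$ meets the requirements on $|S|$ and~$e(S)$. Moreover, \eqref{eq:pinsker} gives $\sum_{u,v\in S}|P_{uv}-p|\le\eps n$ for large~$n$.

It follows that there is $\eps'>0$ with the following property, for large~$n$. If $\Def(\cF)\le\eps'$, then $S$ meets the requirements on $|S|$ and $e(S)$ in every graph with that degree sequence. In addition, for each $U\subseteq S$, the average of~$e(U)$ over~$\cF$ is within $\eps n$ of~$p\binom{|U|}2$.

Now fix a degree sequence. The graphs with these degrees that violate~(ii) are covered by at most $2^{|S|+1}=e^{o(n)}$ families of deficit greater than~$\eps'$. Indeed, if the family of all graphs with these degrees has deficit greater than~$\eps'$, we take that family. Otherwise we take, for each $U\subseteq S$ and each sign, the graphs with $\pm(e(U)-p\binom{|U|}2)>\eps n$. By Lemma~\ref{lem:core}, the violating graphs with $N_+\le\eta n$ therefore have total weight at most
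\[
\exp\bigl(\gamma m\log m+(F-\eps')m+\omega(\eta)n+o(n)\bigr).
\]
Theorem~\ref{thm:var}(i) with $X=\emptyset$ gives $\log Z\ge\gamma m\log m+Fm-o(n)$, so this weight is $o(Z)$ for small~$\eta$. Since $N_+=\op(n)$ when $c>\ccol$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:condensate}: the condensate}
We use the uniform convergence theorem and Potter's bounds for regularly varying functions~\cite[Section~1.5]{BGT}. Note that $\kappa=n^{1/(3-a)+o(1)}=o(\sqrt n)$. Put
\[
h:=\lfloor bn/\kappa\rfloor,\qquad\lambda:=\frac{b\kappa}{2c},\qquad u:=(2-a)\frac{\phi(\kappa)}\kappa.
\]
Then $u\to0$, and~\eqref{eq:kappa} gives
\begin{equation}\label{eq:scales}
h\phi(\kappa)\sim\frac2{1-a}\lambda^2,\qquad ubn\sim\frac{2(2-a)}{1-a}\lambda^2,\qquad\frac{\lambda\kappa^2}M\sim(1-a)\phi(\kappa).
\end{equation}
In particular, $un=\Theta(\kappa^2)$ and $h=o(\kappa^2)$.

\smallskip\noindent\emph{Step 1: a lower bound on~$Y$.}
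Fix a small $\eta>0$ and choose a set of $h$ vertices. Give the other vertices independent degrees with law~$\pi$. Since $\Pr(D>\eta\kappa)=O(1/(\eta\kappa))$, these degrees are all at most $\eta\kappa$ with probability $e^{-o(\kappa^2)}$. Conditionally on this, their sum is $\ccond n+o(n)$ with probability at least~$1/2$, by the law of large numbers.

The chosen vertices must then have a prescribed total degree $bn+o(n)$. Divide it as evenly as possible, and add any integer vector in $[-L,L]^h$ with sum zero, where $L:=\lfloor\eta\kappa\rfloor$. Zero is the most frequent value of the sum, so there are at least $(2L+1)^h/(2Lh+1)$ such vectors. The resulting degrees~$k$ lie within $2\eta\kappa$ of~$\kappa$, and hence satisfy $\pi_k\ge(2\kappa)^{-2}e^{-(1+3\eta)\phi(\kappa)}$. All these sequences have $\lambda(\dn)\le(1+O(\eta))\lambda$. Using $\binom nh\ge(\kappa/b)^h$ and Lemma~\ref{lem:simple}, we get
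\[
\log Y\ge h\log\frac\eta{4b}-(1+O(\eta))\bigl(h\phi(\kappa)+\lambda^2\bigr)-o(\kappa^2).
\]
As $\eta$ is arbitrary, \eqref{eq:scales} yields
\begin{equation}\label{eq:Ycond}
\log Y\ge\lambda^2-ubn-o(\kappa^2).
\end{equation}

\noindent\emph{Step 2: an exponential moment.}
Fix a large integer~$J$. Call a degree~$k$ \emph{stray} if $k>J$ and $|k-\kappa|>\eps\kappa$, and let $V$ be the sum of the stray degrees. The function
\[
\vartheta(x):=x^{a-1}+(1-a)x-(2-a)
\]
is strictly convex on $(0,\infty)$, with minimum $\vartheta(1)=0$. Choose $\theta\in(0,1]$ so that $\vartheta(x)\ge2\theta$ whenever $|x-1|\ge\eps$. Fix $\eta\in(0,1)$, put $K:=5\kappa/(1-a)$, and define
\[
g(k):=\bigl(1-\eta+\theta\mathbf 1_{\{k\text{ stray}\}}\bigr)uk-\frac\lambda Mk\min\{k,K\}.
\]
By~\eqref{eq:Y} and Lemma~\ref{lem:damp}, after dropping the constraint on the sum of the degrees,
\begin{equation}\label{eq:mgf}
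Y\,\E e^{\theta uV}\le e^{(1+o(1))\lambda^2-(1-\eta)uM}\Bigl(\sum_k\pi_ke^{g(k)}\Bigr)^n.
\end{equation}

We claim that $\phi(k)-g(k)\to\infty$ uniformly over $k>1/u$. Write $x=k/\kappa$. If $k\ge K$, then $g(k)\le0$ for large~$n$, by~\eqref{eq:scales}. If $x\le x_0$ for a small enough constant~$x_0$, then Potter's bounds give $g(k)\le4x\phi(\kappa)\le\phi(k)/2$. In the remaining range, uniform convergence and~\eqref{eq:scales} give
\[
\phi(k)-g(k)=x\phi(\kappa)\Bigl(\vartheta(x)+(2-a)\bigl(\eta-\theta\mathbf 1_{\{k\text{ stray}\}}\bigr)+o(1)\Bigr)\ge\frac{x_0\eta}2\phi(\kappa).
\]
This proves the claim. Since $\pi_k=k^{-2}e^{-\phi(k)}$, it follows that $\sum_{k>1/u}\pi_ke^{g(k)}=o(u)$.

For $k\le1/u$ we discard the negative term in~$g(k)$ and expand the exponential to second order. The error is $O(u\sum_kk\pi_k\min\{uk,1\})$, which is $o(u)$ by dominated convergence. With $\eps_J:=\sum_{k>J}k\pi_k$, we conclude that
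\[
\sum_k\pi_ke^{g(k)}\le1+(1-\eta)u\ccond+\theta u\eps_J+o(u).
\]
Insert this and~\eqref{eq:Ycond} into~\eqref{eq:mgf}. As $\eta$ is arbitrary, we get $\log\E e^{\theta uV}\le(\theta\eps_J+o(1))un$. Markov's inequality now shows that whp $V\le2\eps_Jn$.

By Theorem~\ref{thm:giant}(i), the degrees that are at most~$J$ sum to $(\ccond-\eps_J)n+\op(n)$. So the sum of the degrees within $\eps\kappa$ of~$\kappa$ differs from~$bn$ by at most $\eps_Jn+\op(n)$. Letting $J\to\infty$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:cutoff}: the cutoff}
\emph{Step 1: the equations~\eqref{eq:ab}.}
These equations describe the critical points of the strictly convex function
\[
\Xi(\alpha,\beta):=c^2\beta^2-\nu\alpha+A\int_0^\infty y^{-\tau}\bigl(e^{\alpha y-\beta y^2}-1-\alpha y\bigr)\,dy.
\]
So there is at most one solution. To show that there is one, write $z:=\alpha y-\beta y^2$. For $\beta\ge0$,
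\[
\Xi(\alpha,\beta)\ge c^2\beta^2-O(1+|\alpha|+\beta)+A\int_0^1y^{-\tau}(e^z-1-z)\,dy,
\]
and the last integrand is non-negative. If $|\alpha|$ is large and $\beta\le|\alpha|^{2/3}$, then the range $1/|\alpha|\le y\le2/|\alpha|$ contributes $\Omega(|\alpha|^{\tau-1})$, where $\tau-1>1$. If $\beta>|\alpha|^{2/3}$ and $\beta$ is large, then the term $c^2\beta^2$ dominates. Thus $\Xi\to\infty$ as $|\alpha|+\beta\to\infty$. By Fatou's lemma $\Xi$ is lower semicontinuous, so it attains its minimum on $\mathbb R\times[0,\infty)$. On the line $\beta=0$ it is infinite for $\alpha>0$, and for $\alpha\le0$ its right derivative in~$\beta$ is negative (possibly~$-\infty$). Hence the minimum is at an interior point, which solves~\eqref{eq:ab}.

\smallskip\noindent\emph{Step 2: a tilted law.}
Put $N:=n\kappa^{1-\tau}=\kappa^{6-2\tau}$, $K:=\kappa\log n$ and $\lambda:=\beta M/\kappa^2$. Then $K^2=o(n)$ and $\lambda\sim c\beta\sqrt N$. For $\alpha'$ near~$\alpha$, let $\tilde D$ have the law
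\[
\tilde\pi_k:=\frac{\pi_k}{R}\exp\Bigl(\frac{\alpha'k}\kappa-\frac{\beta k\min\{k,K\}}{\kappa^2}\Bigr),
\]
where $R=1+O(1/\kappa)$ is the normalizing constant. We approximate sums by integrals, using $\pi_k\sim Ak^{-\tau}$ and dominated convergence. Since $1/\kappa=o(\kappa^{2-\tau})$, this gives
\[
\E\tilde D=c+\kappa^{2-\tau}\Bigl(A\int_0^\infty y^{1-\tau}\bigl(e^{\alpha'y-\beta y^2}-1\bigr)\,dy+o(1)\Bigr).
\]
The integral is strictly increasing in~$\alpha'$. By continuity and the first equation in~\eqref{eq:ab}, we can therefore choose $\alpha'=\alpha+o(1)$ so that $\E\tilde D=M/n$ exactly. In the same way, using the second equation in~\eqref{eq:ab},
\begin{equation}\label{eq:mom}
\E\tilde D^2\sim2c^2\beta\kappa^{3-\tau}\sim2c\lambda,\qquad\E\tilde D^4=O(n),\qquad\Pr(\tilde D>K)=o(1/n).
\end{equation}

Let $\tilde\Pr$ be the law of $n$ independent copies of~$\tilde D$. Call~$\dn$ \emph{good} if its sum is~$M$, its entries are at most~$K$, and $|\lambda(\dn)/\lambda-1|\le\eps_n$, where $\eps_n\to0$ slowly. We claim that
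\begin{equation}\label{eq:good}
\tilde\Pr(\dn\text{ is good})\ge e^{-o(N)}.
\end{equation}
Reveal the positions and values of all entries that are at least~$2$. This decides the last two conditions, which hold with probability $1-o(1)$ by~\eqref{eq:mom} and Chebyshev's inequality. The conditional mean of $\sum_vd_v$ has expectation~$M$ and variance $O(n\lambda)$. So it is within $O(\sqrt{n\lambda})=o(n)$ of~$M$ with probability at least~$3/4$. With probability $1-o(1)$ there remain $\Theta(n)$ entries. They are independent Bernoulli variables whose parameter is bounded away from $0$ and~$1$. By Stirling's formula, they bring the sum to exactly~$M$ with probability at least $n^{-1}e^{-O(\lambda)}=e^{-o(N)}$. This proves~\eqref{eq:good}.

\smallskip\noindent\emph{Step 3: comparison.}
Let $T:=R^n\exp(\lambda^2-\alpha'M/\kappa)$. By Lemma~\ref{lem:damp}, every~$\dn$ with sum~$M$ satisfies
\[
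s(\dn)\prod_v\pi_{d_v}\le Te^{o(N)}\prod_v\tilde\pi_{d_v}.
\]
For good~$\dn$ we have $\frac\lambda M\sum_vd_v^2\sim2\lambda^2$, and Lemma~\ref{lem:simple} gives $\log s(\dn)\sim-\lambda^2$. So for these sequences the left-hand side is at least $Te^{-o(N)}\prod_v\tilde\pi_{d_v}$. By~\eqref{eq:good} it follows that $Y\ge Te^{-o(N)}$.

In view of~\eqref{eq:Y}, any event concerning the degrees is thus at most $e^{o(N)}$ times as likely in~$\Gf$ as under~$\tilde\Pr$. Under~$\tilde\Pr$, the number of entries that are at least~$x\kappa$ is binomial, and its mean is asymptotic to $N$ times the right-hand side of~\eqref{eq:cutoff}. By the Chernoff bound, a deviation of~$\eps N$ has $\tilde\Pr$-probability $e^{-\Omega(N)}$. This proves~\eqref{eq:cutoff}. \qed

\section{Final remarks}\label{sec:final}

\subsection{Logarithmic corrections}
The tie between hubs and cliques is special to pure powers. If $f(k)=\Theta\bigl((k+1)^\gamma\log^s(k+2)\bigr)$ with $\gamma\ge1$ and $s>0$, then $L_1=\op(n)$ for \emph{every} $c>0$. This includes $f(k)\sim k\log k$.

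To see this, note that $w(k)=e^{O(k)}k^{\gamma k}\log^{sk}(k+2)$. A graph that is as close to a clique as possible shows that $Z\ge e^{-O(n)}n^{\gamma m}(\log n)^{sM}$. The proof of Lemma~\ref{lem:weak} gives $\prod_vd_v^{d_v}\le M^me^{2m}$ for every simple graph. So by~\eqref{eq:conf}, for fixed $\eps$ and~$K$, the graphs with at least $\eps n$ degrees in $[1,K]$ have total weight at most $e^{O(n)}n^{\gamma m}(\log n)^{s(M-\eps n)}=o(Z)$. Since at most $M/K$ degrees exceed~$K$, we get $N_+=\op(n)$.

\subsection{Further open problems}
Theorem~\ref{thm:collapse} leaves open whether $\rho$ also jumps below~$\ccol$, for instance when the optimal number of hubs changes.

\begin{problem}
For $f(k)=(k+1)^\gamma$ with $\gamma>1$, find the maximizers of~$\Phi_t$ and the discontinuities of~$\rho$.
\end{problem}

Our estimates have precision $e^{o(n)}$, so they do not see the $o(n)$ vertices that may hang from the core.

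\begin{problem}
For $f(k)\sim k^\gamma$ and $c>\ccol$, determine the order of~$L_1$.
\end{problem}

Finally, a condensate as in Theorem~\ref{thm:condensate} can rearrange itself one vertex at a time, which suggests that there is no exponential bottleneck.

\begin{problem}
For $f(k)=k+1-\tau+o(1)$ with $\tau>2$ and $c>\ccond$, does the rewiring chain mix in polynomial time?
\end{problem}

\small
\normalsize

\appendix
\section{Compatibility with previous work}\label{app}

\subsection{Work of Pittel and of Janson and Warnke}
Let $f(k)=k+\alpha$ with $\alpha>0$. Then $Q(z)=(1-z)^{-\alpha}$, so $\ccond=\infty$ and $D$ is negative binomial with mean~$c$. Theorem~\ref{thm:giant} gives
\[
L_1/n\pto1-\xi^{\alpha/(\alpha+1)},\qquad\text{where}\quad\xi=\bigl(1+c(1-\xi)/\alpha\bigr)^{-\alpha-1}.
\]
The threshold is $c=\alpha/(\alpha+1)$. These are the threshold and the giant component size of the edge-adding process in~\cite{Pittel,JW}.

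\subsection{Work of Dorogovtsev, Mendes, Povolotsky and Samukhin}
For $a=0$, the degree~$\kappa$ in~\eqref{eq:kappa} agrees to leading order with equation~(7) of~\cite{DMPS}, including the constant. If $\phi(k)\sim Ck^a$ with $0<a<1$, then Theorem~\ref{thm:condensate} gives a condensate of $\Theta(n^{(2-a)/(3-a)})$ vertices, as predicted there.

At the condensation point, equation~(9) of~\cite{DMPS} multiplies~$\pi_k$ by $\exp(-\beta_0k^2/\kappa^2)$, where
\[
\beta_0=\Bigl(\frac A{4c^2}\,\Gamma\Bigl(\frac{3-\tau}2\Bigr)\Bigr)^{2/(5-\tau)}
\]
and $\Gamma$ is Euler's gamma function. This is the solution of the second equation in~\eqref{eq:ab} for $\alpha=0$. The first equation then gives $\nu<0$, so their formula is correct at one point of the window, slightly below~$\ccond$. At $\nu=0$ the first equation forces $\alpha>0$, which restores the total degree removed by the Gaussian factor.

\end{document}
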